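# Geodesic networks and boundary exponents in the half-space directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-space directed landscape is the scaling limit of last passage percolation beside a wall. A typical pair of points is joined by one geodesic, while exceptional pairs are joined by networks of several. We determine all of these networks, for every value of the boundary parameter. Up to time reversal, exactly five occur between points on the wall, and the twenty-seven full-space networks occur between points off it. Thirteen lead from the wall to a point off it. We also show that geodesics never branch on the wall, that three disjoint geodesics never emanate from a wall point, and that two do so at a set of times of Hausdorff dimension $1/3$. These results rest on a boundary exponent: in the stationary model, $k$ disjoint arms arrive within distance $\epsilon$ of the wall with probability asymptotic to a constant multiple of $\epsilon^{k(k-1)/2}$.

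## 1. Introduction

### 1.1 KPZ universality, exceptional geodesics, and a wall

Planar last passage percolation assigns a random weight to each directed path, and calls a path of greatest weight between given endpoints a geodesic. Models in the Kardar–Parisi–Zhang (KPZ) class are expected to share a scaling limit, the directed landscape of Dauvergne, Ortmann and Virág [DOV]. In this limit, two given points are almost surely joined by a unique geodesic. There are nonetheless random pairs joined by several, and Dauvergne [D] proved that these geodesics form one of exactly 27 graphs.

When paths are confined by a wall, which may attract or repel them, a different limit arises. This *half-space directed landscape* was constructed by Dauvergne and Zhang [DZ], who proved that its geodesics exist, are Hölder continuous, and are almost surely unique for given endpoints. The structure at exceptional endpoints has remained open. To our knowledge, it was not known even that two points are always joined by finitely many geodesics.

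### 1.2 Principal conclusions in overview

We reach three conclusions, each valid whatever the strength of the wall.

- Theorem 1.1 lists the geodesic networks of the half-space landscape. The wall imposes exactly one new rule: an endpoint on it has degree at most two.
- Theorems 1.2 and 1.3 describe how geodesics meet on the wall, and measure the set of pairs of wall points at which each network occurs.
- Theorem 1.4 identifies, for every $k$, the exponent $k(k-1)/2$ for $k$ disjoint arms at the wall.

### 1.3 Connections: disjoint geodesics, stationary profiles and networks

In full space, Hammond [H] bounded by $\epsilon^{(k^2-1)/2+o(1)}$ the probability that $k$ disjoint geodesics join two intervals of length $\epsilon$. Dauvergne and Syed [DS] proved the matching lower bound. The technique of [H] is to reroute disjoint geodesics near their ends so as to exhibit a near tie, whose probability may be computed. Our Lemma 5.1 applies this technique to an array of exponential variables. The array describes the half-space stationary horizon of [DZ], which extends the stationary measures of Barraquand and Corwin [BC]. Stationary profiles were used to exclude configurations of full-space geodesics in [BBS] and [Bu]. Our lower bounds on dimension come from Hölder continuity, as in [BaGH].

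The closest earlier work is [D], on which we rely for behaviour away from the wall. We also adopt its device of cutting a network into two stars and a middle section. Coalescence in full space was developed in [BGH, Bh1, D], and networks of infinite geodesics are classified in [RS]. Bhatia [Bh2] found the dimension $1/3$ for atypical stars along a full-space geodesic. Networks on random surfaces are studied in [MQ, G], and connectedness arguments that produce networks appear in [G] and [D]. In half-space, Das, Sorensen and Yang [DSY] studied the directions of infinite lattice geodesics, and X. Zhang [Z] compared the model far from the wall with its full-space counterpart. Lemma 4.1 is a local comparison of that kind.

### 1.4 The half-space directed landscape

**1.4.1 The definition.** Fix $\rho\in\mathbb R\cup\{-\infty\}$. Give the sites $(i,j)\in\mathbb Z^2$ with $i\ge j$ independent exponential weights, of rate $1$ off the diagonal and of rate $\alpha$ on it. Here $\alpha=\frac12-2^{-4/3}\rho n^{-1/3}$ if $\rho$ is finite, and $\alpha=1$ otherwise.

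To $(x,s)\in[0,\infty)\times\mathbb R$ associate the site $(\lfloor ns+2^{5/3}n^{2/3}x\rfloor,\lfloor ns\rfloor)$. For $s<t$, take the greatest weight of an up-right path between the sites of $(x,s)$ and $(y,t)$. Subtract $4n(t-s)+2^{8/3}n^{2/3}(y-x)$, multiply by $2^{-4/3}n^{-1/3}$, and call the result $\mathcal L_n(x,s;y,t)$. By [DZ, Theorem 1.1], $\mathcal L_n$ converges in law, locally uniformly, to a continuous function $\mathcal L$. This is the half-space directed landscape.

The line $\{0\}\times\mathbb R$ is the *wall*, and $(0,\infty)\times\mathbb R$ is the *bulk*.

**1.4.2 Geodesics and stars.** For a continuous $\pi:[s,t]\to[0,\infty)$, write $\bar\pi(r)=(\pi(r),r)$. We call $\pi$ a *geodesic* if
$$\mathcal L(\bar\pi(s);\bar\pi(t))=\sum_i\mathcal L(\bar\pi(r_{i-1});\bar\pi(r_i))$$
for every partition $s=r_0<\dots<r_n=t$. Times in $(s,t)$ are *interior*. A geodesic is *rational* if its endpoints are.

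An *incoming $k$-star* at $q$ consists of $k$ geodesics that end at $q$ and are otherwise disjoint. *Outgoing* stars are defined by reversing time.

**1.4.3 Geodesics with shared endpoints form a network.** The *network* from $p$ to $q$ is the union of the geodesics from $p$ to $q$, viewed as a graph directed by time. Its vertices are the source $p$, the sink $q$, and the points where two of these geodesics meet without agreeing near the time of meeting. Its *interior* is the set that remains when the two points $p$ and $q$ are removed. The edges at $p$ and at $q$ are its *arms*.

Let $\mathscr G$ be the class of finite planar directed acyclic graphs with one source and one sink such that:

- the source and sink have degree at most three;
- every other vertex has degree three;
- the interior contains no undirected cycle.

Up to reversal, $\mathscr G$ has 27 members [D].

### 1.5 Main results, and a conjecture

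**1.5.1 The classification.**

**Theorem 1.1.** *Almost surely, the networks of $\mathcal L$ are as follows.*

1. *Between two bulk points, exactly the graphs in $\mathscr G$ occur.*
2. *From a wall point to a bulk point, exactly the graphs in $\mathscr G$ whose source has degree at most two occur. Their reversals are those that occur from the bulk to the wall.*
3. *Between two wall points, exactly the graphs in $\mathscr G$ whose source and sink have degree at most two occur.*

*The greatest number of geodesics between two points is nine, six and four in the respective cases.*

There are thirteen graphs with source degree at most two. One has each of the endpoint degrees $(1,1)$, $(1,2)$, $(1,3)$ and $(2,1)$. Three have degrees $(2,2)$, and six have degrees $(2,3)$. Just two have disconnected interior, one with degrees $(2,2)$ and one with degrees $(2,3)$.

The graphs in the third case are these.

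| Graph | Description | Geodesics |
|---|---|---|
| $\mathsf I$ | a single edge | 1 |
| $\mathsf P$, and its reversal $\mathsf P^*$ | two source arms that merge before the sink | 2 |
| $\mathsf O$ | two edges from source to sink | 2 |
| $\mathsf N$ | $\mathsf O$, with an edge leading from one side to the other | 3 |
| $\mathsf 8$ | $\mathsf P$ followed by $\mathsf P^*$ | 4 |

**1.5.2 Geometry on the wall.**

**Theorem 1.2.** *The following hold almost surely.*

1. *No wall point has an incoming or an outgoing $3$-star.*
2. *If two geodesics visit the wall at a time interior to both, then they agree in a neighbourhood of that time.*
3. *The set of $t$ such that $(0,t)$ has an incoming $2$-star has Hausdorff dimension $1/3$. The same is true of outgoing stars.*

**Theorem 1.3.** *Let $W(G)\subset\mathbb R^2$ be the set of $(s,t)$ for which the network from $(0,s)$ to $(0,t)$ is $G$. Almost surely:*

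- *$W(\mathsf I)$ has full measure in $\{s<t\}$;*
- *$W(\mathsf P)$ and $W(\mathsf P^*)$ have Hausdorff dimension $1$;*
- *$W(\mathsf O)$ has Hausdorff dimension $1/3$;*
- *$W(\mathsf N)$ and $W(\mathsf 8)$ are countably infinite.*

**1.5.3 The boundary exponent.** Fix $\max(\rho,0)<\lambda_1<\dots<\lambda_k$. Let $h_1,\dots,h_k:[0,\infty)\to\mathbb R$ be the jointly stationary profiles for $\mathcal L$ with slopes $2\lambda_1,\dots,2\lambda_k$, which are recalled in Section 3.4. Let $\mathsf{Arm}_k(\epsilon)$ be the event that there exist $0\le y_1<\dots<y_k\le\epsilon$ with
$$h_m(y_{m+1})+h_{m+1}(y_m)<h_m(y_m)+h_{m+1}(y_{m+1})\qquad\text{for }1\le m<k.\tag{1}$$
When the profiles have been evolved by $\mathcal L$, these strict inequalities force the geodesics that realize $h_1(y_1),\dots,h_k(y_k)$ to be disjoint.

**Theorem 1.4.** *For $k\ge2$, as $\epsilon\searrow0$,*
$$\mathbb P\big(\mathsf{Arm}_k(\epsilon)\big)=\big(c_k+o(1)\big)\prod_{i<j}(\lambda_j^2-\lambda_i^2)\cdot\epsilon^{k(k-1)/2}.$$
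*The constant $c_k\in(0,\infty)$ depends only on $k$ and on whether $\rho$ is finite.*

We do not compute dimensions for networks with a bulk endpoint. The following statement would extend the formula of [D]. Theorem 1.3 proves it when both endpoints are on the wall.

**Conjecture 1.5.** *Use the metric $|x-y|^{1/2}+|s-t|^{1/3}$. Assign $5,4,2$ to a bulk endpoint of degree $1,2,3$, and $3,1$ to a wall endpoint of degree $1,2$. The endpoint pairs of a given network have dimension equal to the sum of the two assigned values, less the number of bounded faces.*

## 2. A road map for classifying the networks

Short geodesics in the bulk do not feel the wall, so the local rules of [D] apply to them. Three tasks remain.

*Counting arms.* The stationary profiles are last passage values through a triangular array of $k^2$ weights, followed by $2k$ Brownian motions. If $k$ optimal routes are disjoint and end within $\epsilon$ of the wall, then rerouting shows that $k(k-1)$ of the weights have order $\epsilon^{1/2}$. This gives Theorem 1.4.

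*Passing from arms to stars.* A star at a wall point yields arms within about $\epsilon$ of the wall during a time of order $\epsilon^{3/2}$, and there are $\epsilon^{-3/2}$ such time windows per unit time. Three arms cost $\epsilon^3$, so they never occur. Two cost $\epsilon$, so they occur in $\epsilon^{-1/2}$ windows, which corresponds to dimension $1/3$.

*Constructing networks.* Between wall points, we slide an endpoint until the geodesic is forced to jump. For a wall source and a bulk sink, we shear a full-space network so strongly that the wall sweeps across its source as a horizontal line would. The two networks with disconnected interior are then obtained by perturbing the endpoints so as to delete an edge.

## 3. Some key inputs

The events that we consider are formed from Borel conditions by projection and countable operations, so they are measurable once the probability space is completed.

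### 3.1 The half-space landscape

**(L1)** The restrictions of $\mathcal L$ to disjoint time intervals are independent, and its law is invariant under shifts and reversal of time. These properties are inherited from the lattice. Almost surely, $\mathcal L(p;q)=\max_z\mathcal L(p;z,r)+\mathcal L(z,r;q)$ for every intermediate time $r$. Geodesics exist between all pairs of points, and rational geodesics are unique. Lattice geodesics with given endpoints converge to their limiting counterparts jointly with $\mathcal L_n$ [DZ, Proposition 1.7, Theorems 1.9 and 1.10].

**(L2)** Almost surely, $\mathcal L$ is locally Hölder of every order below $1/3$. For all $T,\delta>0$ there is a random $C$ such that, for $-T\le s<t\le T$,
$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{1/3-\delta}(1+|x|+|y|)^\delta .$$
This is a weak form of [DZ, Theorem 1.6].

**(L3)** As $t\searrow0$, $t^{-1/3}\mathcal L(0,0;0,t)$ converges in law to a non-constant limit. Indeed, by scaling, it has the Baik–Rains crossover law for boundary parameter $\rho t^{1/3}$. The limit is of GOE Tracy–Widom type for finite $\rho$, and of GSE type otherwise [BR, BBCS].

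Let $\pi$ be a geodesic from $(x,s)$ to $(y,t)$, and let $\pi^{\rm lin}$ be the affine function with the same endpoints. Applying (L2) to $\pi$ and to its two pieces on either side of time $r$ gives
$$\frac{(\pi(r)-\pi^{\rm lin}(r))^2}{(r-s)\wedge(t-r)}\le3C(t-s)^{1/3-\delta}\big(1+|x|+|y|+|\pi(r)|\big)^\delta.\tag{2}$$
Using (2) on dyadic subintervals, we see that geodesics whose endpoints range over a compact subset of $\{s<t\}$ are uniformly Hölder of each order below $2/3$. Any sequence of them thus has a subsequence converging to a geodesic. We refer to this fact as *compactness*.

### 3.2 Switching paths

A segment of a geodesic may be replaced by any other geodesic with the same endpoints. Hence, if $\pi$ and $\pi'$ are geodesics on $[s,t]$ with $\pi(s)\le\pi'(s)$ and $\pi(t)\le\pi'(t)$, then $\pi\wedge\pi'$ and $\pi\vee\pi'$ are geodesics.

If a geodesic from $p$ to $q'$ meets one from $p'$ to $q$, then switching at a meeting point gives
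$$\mathcal L(p;q')+\mathcal L(p';q)\le\mathcal L(p;q)+\mathcal L(p';q').\tag{3}$$
When equality holds, both switched paths are geodesics.

### 3.3 The full-space landscape

We write $\mathcal K$ for the full-space directed landscape.

**(K1)** It satisfies (L1) and (L2), where the lattice model is now on all of $\mathbb Z^2$ [DOV, DV]. The law of its system of geodesics is invariant under translations, the scalings $(x,s)\mapsto(a^2x,a^3s)$, and the shears $(x,s)\mapsto(x+\theta s,s)$.

**(K2)** Almost surely, a segment of a geodesic between interior times is the only geodesic with its endpoints, and is part of a rational geodesic. If geodesics $\pi_n$ converge to $\pi$, then $\pi_n=\pi$ on any given compact set of interior times for all large $n$ [BGH, Bh1, D].

**(K3)** Almost surely, the networks of $\mathcal K$ are exactly the graphs in $\mathscr G$. There are no $4$-stars, and the points with a $3$-star have dimension $2$ in the metric of Conjecture 1.5 [D, Theorems 1.1 and 1.5]. The times of $3$-stars therefore form a null set. By shift invariance, almost surely none is rational.

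**(K4)** Fix a sign $\pm$. Almost surely, for each compact $Q\subset\mathbb R^2$, there is a point, earlier than $Q$, through which all geodesics from $(\pm T,-T)$ to $Q$ pass for all large $T$. Set
$$W_\pm(x)=\lim_{T\to\infty}\big(\mathcal K(\pm T,-T;x,0)-\mathcal K(\pm T,-T;0,0)\big).$$
Then $(W_-,W_+)$ has the law of $(B,\,B+S-S(0))$. Here $B$ and $B'$ are independent two-sided Brownian motions of variance $2$ and drifts $-2$ and $2$, and $S(x)=\sup_{y\le x}(B'-B)(y)$ [RV, BSS].

We need a local form of the degree rule in (K3). It is derived in Appendix A.

**Lemma 3.1.** *Almost surely, $\mathcal K$ has no point with an incoming $m$-star and an outgoing $n$-star, where $m,n\ge1$ and $m+n\ge4$, such that all $mn$ concatenations are geodesics.*

### 3.4 The half-space stationary horizon

Set $(\nu_1,\dots,\nu_{2k})=(-\lambda_k,\dots,-\lambda_1,\lambda_1,\dots,\lambda_k)$. For $1\le m\le k$, let *column* $m$ consist of the cells $(m,j)$ with $k+1-m\le j\le k+m$. We call $j$ the *row*. The cells carry independent weights.

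- The lowest cell $o_m=(m,k+1-m)$ has weight zero.
- The top cell has an exponential weight of rate $\lambda_m-\rho$. This weight is zero if $\rho=-\infty$.
- Any other cell $(m,j)$ has an exponential weight of rate $\lambda_m+\nu_j$.

Independently, let $B_1,\dots,B_{2k}$ be independent Brownian motions started at zero, where $B_j$ has variance $2$ and drift $-2\nu_j$.

A *route* from $o_m$ to $y\ge0$ consists of an up-right path of cells from $o_m$ to some $(k,j)$, together with numbers $0=z_{j-1}\le z_j\le\dots\le z_{2k}=y$. Its weight is the sum of its cell weights and of $\sum_{i\ge j}\big(B_i(z_i)-B_i(z_{i-1})\big)$. Let $h_m(y)$ be the greatest weight of such a route. We call $(h_1,\dots,h_k)$ a *$k$-horizon*.

**Proposition 3.2.** *Let the $k$-horizon be independent of $\mathcal L$. For $t>r$, set*
$$h_m(y,t)=\max_{x\ge0}\big(h_m(x)+\mathcal L(x,r;y,t)\big).$$
*Then $\big(h_m(\cdot,t)-h_m(0,t)\big)_m$ has the law of $\big(h_m-h_m(0)\big)_m$.*

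The horizon and its stationarity are due to Dauvergne and Zhang [DZ, Theorem 1.11]. Since the layout of the array matters to us, Appendix B verifies the statement in these coordinates.

### 3.5 Organization of the remainder of the paper

Section 4 carries coalescence over to the half-space. Section 5 proves Theorem 1.4. Section 6 proves Theorem 1.2, apart from the lower bound on dimension. Section 7 supplies that bound and proves Theorems 1.1 and 1.3.

## 4. Tools: coalescence in the half-space

**Lemma 4.1.** *There is a coupling of $\mathcal L$ and $\mathcal K$ in which the following holds almost surely. For all $\eta,T>0$ there is $\tau>0$ such that the two landscapes have the same value and the same geodesics from $(x,s)$ to $(y,t)$ whenever $x,y\ge\eta$, $-T\le s<t\le T$ and $t-s\le\tau$.*

**Proof.** Let the two lattice models share their weights on $\{i>j\}$. Take a subsequential joint limit of the models and of their rational geodesics.

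By (2), if $\tau$ is small, every geodesic of either landscape from $(\eta,s)$ to $(\eta,t)$ stays to the right of $\eta/2$. Taking minima shows that the same holds for all $x,y\ge\eta$.

For rational endpoints, both lattice geodesics thus eventually lie in $\{i>j\}$, so they have equal weight. The limiting values therefore agree at rational endpoints, and by continuity at all of the endpoints in question. The same conclusion with $\eta/2$ in place of $\eta$ shows, after $\tau$ is decreased, that the geodesics agree. ∎

We work in this coupling from now on. By (K3), no bulk point has a $4$-star for $\mathcal L$, and no bulk point at a rational time has a $3$-star.

**Lemma 4.2.** *Almost surely, no geodesic contains a segment of the wall.*

**Proof.** Fix rational $s<t$. If the wall is a geodesic on $[s,t]$, then $\mathcal L(0,s;0,t)$ equals the sum $X_n$ of the corresponding values over $n$ equal subintervals. These summands are independent and identically distributed. By (L3) and the Kolmogorov–Rogozin concentration inequality, $\mathbb P(|X_n|\le L)=O(n^{-1/6})$ for each $L$. The event thus has probability zero. ∎

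**Proposition 4.3.** *Almost surely, the following hold for every $\mathcal L$-geodesic $\pi$ on $[s,t]$.*

(a) *A segment of $\pi$ between interior times is the only geodesic with its endpoints, and is part of a rational geodesic.*

(b) *If geodesics $\pi_n$ converge to $\pi$, then $\pi_n=\pi$ on any given compact subset of $(s,t)$ for all large $n$.*

(c) *Let $s<r<r'\le t$, with $r$ rational. For all $z$ close enough to $\bar\pi(r)$, every geodesic from $z$ to any $\bar\pi(t')$ with $t'\in[r',t]$ meets $\pi$ during $(r,r')$.*

**Proof.** Call $r$ a *branch time* if it is interior to two geodesics that agree on a one-sided neighbourhood of $r$ but on no two-sided one. Two rational geodesics agree on an interval, by uniqueness. By (K2), each branch time of $\mathcal K$ is an endpoint of one of these countably many intervals. By shift invariance, almost surely none is rational. Lemma 4.1 now gives two facts about $\mathcal L$.

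(i) Geodesics do not branch in the bulk at a rational time.

(ii) If $\pi_n\to\pi$ and $\pi(r)>0$ at an interior time $r$, then $\pi_n(r)=\pi(r)$ for large $n$.

To prove (a), consider the segment on $[r,r']$. By Lemma 4.2, there are rational times $r_1\in(s,r)$ and $r_2\in(r',t)$ at which $\pi>0$. By compactness, some rational geodesics converge to a geodesic $\pi'$ from $\bar\pi(r_1)$ to $\bar\pi(r_2)$. Splicing $\pi'$ into $\pi$ and using (i), we see that $\pi'=\pi$ just after $r_1$ and just before $r_2$. By (ii), one of the rational geodesics meets $\pi$ both before $r$ and after $r'$. Its uniqueness gives (a).

For (b), apply (ii) at times on either side of the compact set, and use (a).

Given (a), the opening argument applies directly to $\mathcal L$, which therefore has no rational branch times. Suppose that (c) fails along $z_n\to\bar\pi(r)$. The offending geodesics have a subsequential limit $\pi'$, which runs from $\bar\pi(r)$ to a later point of $\pi$. The path $\pi|_{[s,r]}$ followed by $\pi'$ is a geodesic, so $\pi'=\pi$ just after $r$. This contradicts (b). ∎

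Two geodesics that end at $q$ have the same *germ* there if they agree just before reaching $q$. By (a), geodesics with different germs are disjoint just before $q$. Thus $k$ different germs yield a $k$-star.

**Lemma 4.4.** *Almost surely, the following holds for all distinct points $a_1,a_2$ with a common time. There is a countable set such that, if $\mathcal L(p;a_1)-\mathcal L(p;a_2)$ lies outside it, then geodesics from $p$ to $a_1$ and from $p$ to $a_2$ meet only at $p$.*

**Proof.** Suppose that two such geodesics meet at $w\ne p$. We may take them to agree up to $w$. Choose a point of this shared segment at an interior rational time. By (c), any rational $z$ close enough to this point has geodesics through $w$ to both $a_1$ and $a_2$. Hence
$$\mathcal L(p;a_1)-\mathcal L(p;a_2)=\mathcal L(w;a_1)-\mathcal L(w;a_2)=\mathcal L(z;a_1)-\mathcal L(z;a_2).$$
The last expression takes countably many values. ∎

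## 5. Rarity of disjoint arms at the wall: proof of Theorem 1.4

Let $k\ge2$. Write $u_m$ for the weight of the cell $(m,k+2-m)$, which lies directly above $o_m$. We define a vector $v$ of $k(k-1)$ independent exponential variables.

- If $\rho$ is finite, $v$ lists the weights of the cells $(m,j)$ with $j>k+2-m$.
- If $\rho=-\infty$, $v$ lists the weights of the cells that are neither lowest nor top in their column.

Let $\omega$ be the sum of the oscillations of $B_1,\dots,B_{2k}$ on $[0,\epsilon]$.

**Lemma 5.1.** *On $\mathsf{Arm}_k(\epsilon)$, almost surely every entry of $v$ is at most $2^k\omega$.*

**Proof.** Let $\gamma_m$ be an optimal route from $o_m$ to $y_m$. The routes $\gamma_m$ and $\gamma_{m+1}$ share no cell, since switching there would contradict (1).

Let $e_m$ be the highest row that $\gamma_m$ visits in column $m$. For $m<k$, this route next visits $(m+1,e_m)$. The route $\gamma_{m+1}$ fills column $m+1$ up to row $e_{m+1}$. Thus $e_{m+1}<e_m$. Since $e_1\le k+1$, we obtain $e_m\le k+2-m$.

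If $\rho=-\infty$, then $\gamma_1$ does not visit $(1,k+1)$, because passing through $(2,k)$ instead gives a greater weight. In this case $e_1=k$, and so $e_m=k+1-m$.

Let $S_m$ be the total weight above row $e_m$ in column $m$. In both cases, every entry of $v$ is a term in some $S_m$. Compare $\gamma_m$ with a route to $y_m$ that first climbs the whole of column $m$. The new route gains $S_m$ in that column. In a column $i>m$ it loses at most $S_i$, since $\gamma_m$ visits only rows above $e_i$ there. The two Brownian contributions differ by at most $2\omega$. Optimality gives
$$S_m\le2\omega+\sum_{i>m}S_i .$$
By downward induction, $S_m\le2^{k-m+1}\omega$. ∎

**Proof of Theorem 1.4.** Put $v=\epsilon^{1/2}v'$ and $B_j(\epsilon y)=\epsilon^{1/2}B_j'(y)$ for $y\in[0,1]$. Dividing all weights by $\epsilon^{1/2}$ turns the event into $\mathsf{Arm}_k(1)$.

Let $\Lambda$ be the product of the rates of the entries of $v$. Let $\mu$ be the product of Lebesgue measure on the positive orthant with the law of $2k$ driftless Brownian motions of variance $2$. Divide the law of $(v',B')$ by $\Lambda\epsilon^{k(k-1)/2}$. By the Cameron–Martin formula, the result has a density with respect to $\mu$ that tends to one and is at most $\exp\big(C\sum_j|B_j'(1)|\big)$. This bound is integrable on the set to which Lemma 5.1 confines the event, so dominated convergence is available.

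If $\rho=-\infty$, the rescaled event is a fixed set $A$ of pairs $(v',B')$, and $\Lambda=\prod_{i<j}(\lambda_j^2-\lambda_i^2)$. The formula follows with $c_k=\mu(A)<\infty$.

Now let $\rho$ be finite. Fix $v'$, $B'$ and distinct values $u_1,\dots,u_k>0$, and set $u_{k+1}=0$. A route from $o_m$ collects exactly one of $u_m$ and $u_{m+1}$, and no other $u_i$. For small $\epsilon$, an optimal route collects the larger one. Since consecutive routes share no cell, the event requires $u_1>\dots>u_k$. Given this ordering, the $u_m$ cancel from (1), and the event is again a fixed set $A$ of pairs $(v',B')$.

The rates of $u_1,\dots,u_k$ are $\lambda_1-\rho,\ \lambda_2-\lambda_1,\dots,\lambda_k-\lambda_{k-1}$. Hence
$$\mathbb P(u_1>\dots>u_k)=\prod_{m=2}^k\frac{\lambda_m-\lambda_{m-1}}{\lambda_m-\rho},\qquad \Lambda=\prod_{i<j}(\lambda_j^2-\lambda_i^2)\prod_{m=2}^k\frac{\lambda_m-\rho}{\lambda_m-\lambda_{m-1}}.$$
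Multiplying, we obtain the formula with $c_k=\mu(A)<\infty$.

It remains to show that $\mu(A)>0$. Put $j_m=k+2-m$ if $\rho$ is finite, and $j_m=k+1-m$ otherwise. Take $v'=0$. Let $B'_{j_m}$ rise by $m$ on $[(m-1)/k,m/k]$ and be constant elsewhere, and let the other motions vanish. Later rises occur on lower rows, so a route benefits from only one of them. Thus $h_m(i/k)=\min(m,i)$, up to a constant depending on $m$, and (1) holds with $y_m=m/k$. It continues to hold in a neighbourhood of this configuration. ∎

A variant will rule out branching on the wall. Let $(h_1,h_2)$ be a $2$-horizon and $\tilde h$ an independent $1$-horizon. Let $\mathsf{Merge}(\epsilon)$ be the event that $\mathsf{Arm}_2(\epsilon)$ occurs and that the maximum of $h_2+\tilde h$ over $[0,1]$ is attained in $[0,\epsilon]$.

**Lemma 5.2.** *For $\epsilon\le1/2$, $\ \mathbb P(\mathsf{Merge}(\epsilon))\le C\epsilon^{5/3}$.*

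**Proof.** We mark with tildes the objects that define $\tilde h$. On $[0,\epsilon]$,
$$h_2+\tilde h\le h_2(0)+\tilde h(0)+\omega+\tilde\omega .$$
On $\mathsf{Arm}_2(\epsilon)$, the top cell of column $2$ has weight at most $S_2\le2\omega$. Hence, for all $y\ge0$,
$$h_2(y)\ge h_2(0)-2\omega+\max\big(B_3(y),B_4(y)\big),\qquad\tilde h(y)\ge\tilde h(0)+\tilde B_2(y).$$
On $\mathsf{Merge}(\epsilon)$, therefore, neither $B_3+\tilde B_2$ nor $B_4+\tilde B_2$ exceeds its value at $\epsilon$ by more than $\eta=4(\omega+\tilde\omega)$ during $[\epsilon,1]$. These increments are independent of $(v,\omega,\tilde\omega)$.

The two motions have correlation $1/2$. The condition thus keeps a planar Brownian motion in a wedge of angle $2\pi/3$, starting at distance $O(\eta)$ from the apex. Without drift, this has probability $O(\eta^{3/2})$. With drift, the Cameron–Martin formula and Hölder's inequality give $O(\eta^{4/3})$. By Lemma 5.1,
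$$\mathbb P(\mathsf{Merge}(\epsilon))\le C\,\mathbb E\big[\omega^2(\omega+\tilde\omega)^{4/3}\big]\le C'\epsilon^{5/3}.\qquad∎$$

## 6. Stars on the wall: proving Theorem 1.2

We first show that a horizon has a positive chance of following the arms of a given star.

**Lemma 6.1.** *Fix a time $r$, disjoint compact intervals $I_1<\dots<I_k$ of positive length in $(0,\infty)$, and a compact $Q\subset[0,\infty)\times(r,\infty)$. Given $\mathcal L$, the following almost surely has positive probability: for every $m$ and every $q\in Q$, all maximizers of $h_m(\cdot)+\mathcal L(\cdot,r;q)$ lie in $I_m$.*

**Proof.** Let $M=\max I_k$. By (L2), there is $C$ such that, for $q\in Q$, we have $\mathcal L(x,r;q)\le C-x^2/C$ for all $x$ and $\mathcal L(x,r;q)\ge-C$ for $x\le M$. It suffices to show that, for large $L$, with positive probability,
$$h_m(x)\le\max_{I_m}h_m-L/2+x^2/L\qquad\text{for all $m$ and all }x\notin I_m.\tag{4}$$

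Let $\phi$ vanish off the intervals and be a tent of height $(k+1-i)L$ on $I_i$. Let $\psi_{k+1-i}$ rise from $0$ to $2iL$ in the gap just left of $I_i$ and be constant elsewhere. Set $\psi_j=0$ for $j>k$.

Suppose that the cell weights vanish and that $B_j=\phi+\psi_j$ on $[0,M]$. A route from $o_m$ collects $\phi$ and at most one rise, whose index is at most $m$. So
$$\max_{I_i}h_m=\big(k+1-i+2\min(m,i)\big)L .$$
This equals $(k+1+m)L$ when $i=m$, and is smaller by at least $L$ otherwise. Off the intervals, $h_m\le2mL\le(k+m)L$.

The actual data approximate these as closely as we wish with positive probability. For $x>M$, the difference $h_m(x)-h_m(M)$ is at most the sum of the oscillations of the $B_j$ on $[M,x]$. Independently, and with positive probability, this sum is at most $L/4+x^2/L$ for all $x>M$. This proves (4). ∎

**Proof of Theorem 1.2, except for the lower bound in part 3.** By time reversal, it suffices to treat incoming stars and germs.

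*Step 1: countably many types.* Let $\pi_1<\dots<\pi_k$ be an incoming star at $(0,t)$. Choose rationals $r<r'<t<M$ such that $r$ is interior to every arm, $\pi_1(r)>0$, and the arms are bounded by $M$.

Let $x$ be close to $\pi_m(r)$. By Proposition 4.3(c) and (a), every geodesic from $(x,r)$ to a point $\bar\pi_m(t')$ with $t'\in[r',t)$ follows $\pi_m$ from time $r'$ onwards. By compactness and (a), its earlier part is uniformly close to $\pi_m$. We may thus choose disjoint rational intervals $I_m\ni\pi_m(r)$ in $(0,\infty)$ with the following property.

> (∗) For every $t'\in[r',t)$, geodesics from $I_m\times\{r\}$ to $\bar\pi_m(t')$ are disjoint for distinct $m$.

Call $(r,r',M,I_1,\dots,I_k)$ a *type* of the star. There are countably many types, and we fix one.

*Step 2: counting windows.* Evolve an independent $k$-horizon from time $r$. Fix a rational $\beta\in(3/5,2/3)$ and set $\epsilon_n=2^{-\beta n}$. Let $A_n$ be the set of $t'\in2^{-n}\mathbb Z\cap(r,M)$ at which the evolved profiles satisfy $\mathsf{Arm}_k(\epsilon_n)$. By Proposition 3.2 and Theorem 1.4,
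$$\mathbb E|A_n|\le C\,2^{n(1-\beta k(k-1)/2)}.$$
Almost surely, for large $n$, the set $A_n$ is empty if $k=3$, and $|A_n|\le n^22^{n(1-\beta)}$ if $k=2$.

By Fubini's theorem, for almost every $\mathcal L$ we may fix a realization of the horizon for which these bounds hold and the event of Lemma 6.1 occurs, with $Q=[0,M]\times[r',M]$.

*Step 3: every star of the type is counted.* Take such a star, let $t'\in[r',t)$, and put $y_m=\pi_m(t')$. Let $x\in I_m$ be a maximizer for $h_m(y_{m+1},t')$, and let $x'\in I_{m+1}$ be one for $h_{m+1}(y_m,t')$. The corresponding geodesics cross, and (∗) shows that (3) is strict. Thus
$$h_m(y_{m+1},t')+h_{m+1}(y_m,t')<h_m(y_m,t')+h_{m+1}(y_{m+1},t').$$
If $t'$ is the last element of $2^{-n}\mathbb Z$ before $t$, then Hölder continuity gives $y_k\le\epsilon_n$ for large $n$. Hence $t'\in A_n$.

Taking $k=3$ proves part 1. For $k=2$, sort the stars by type and by the value of $n$ from which the last conclusion holds. We obtain the following.

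> (5) The times of $2$-stars on the wall form a countable union of sets of upper box dimension at most $1-\beta$.

Letting $\beta\nearrow2/3$ gives the upper bound in part 3.

*Step 4: no branching.* If two geodesics as in part 2 have different incoming germs at $(0,t)$, then there is a $2$-star whose outer arm $\pi_2$ continues past time $t$ as a geodesic.

Add to its type rationals $t<\tilde r'<\tilde r$, with $\tilde r$ interior to $\pi_2$ and $\pi_2(\tilde r)>0$, and a rational interval $\tilde I\ni\pi_2(\tilde r)$. By Proposition 4.3(a) and (b), we may take $I_2$ and $\tilde I$ so small that all geodesics from $I_2\times\{r\}$ to $\tilde I\times\{\tilde r\}$ agree with $\pi_2$ on $[r',\tilde r']$.

Evolve an independent $1$-horizon $\tilde h$ backwards from time $\tilde r$. At any given time in $(r,\tilde r)$, the forward and backward profiles are independent. Since $5\beta/3>1$, Lemma 5.2 shows that, almost surely for large $n$, $\mathsf{Merge}(\epsilon_n)$ holds at no time in $2^{-n}\mathbb Z\cap(r,\tilde r)$. As in Step 2, fix horizons for which this is so and for which the event of Lemma 6.1 occurs for both, with $Q=[0,M\vee1]\times[r',\tilde r']$.

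Let $t'\in[r',t)$ and $y\in[0,1]$. For some $x\in I_2$ and $\tilde x\in\tilde I$,
$$h_2(y,t')+\tilde h(y,t')\le h_2(x)+\mathcal L(x,r;\tilde x,\tilde r)+\tilde h(\tilde x)\le h_2(\pi_2(t'),t')+\tilde h(\pi_2(t'),t').$$
With Step 3, this shows that $\mathsf{Merge}(\epsilon_n)$ holds at the last mesh time before $t$ for all large $n$. This contradiction proves part 2. ∎

Call $t$ a *star time* if $(0,t)$ has a $2$-star of either kind. By (5), star times form a null set. By shift invariance, almost surely none is rational.

## 7. The networks: proofs of Theorems 1.1 and 1.3

The classification follows from four propositions, each of which holds almost surely.

**Proposition 7.1.** *Every network belongs to $\mathscr G$, and an endpoint on the wall has degree at most two.*

**Proposition 7.2.** *Within every time interval, each of $\mathsf I$, $\mathsf P$, $\mathsf P^*$, $\mathsf 8$ and $\mathsf N$ occurs between wall points.*

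**Proposition 7.3.** *Every $G\in\mathscr G$ with connected interior and source degree at most two occurs from the wall to the bulk.*

**Proposition 7.4.** *Consider a network with source on the wall, sink $q$, and degrees $(2,\ell)$, where $\ell\in\{2,3\}$. Suppose that one source arm leads to every sink arm, and that the other leads to just one. Then there are networks with disconnected interior and degrees $(2,\ell)$, whose sources are on the wall, and whose sinks are on the wall or in the bulk according as $q$ is. The times of their sources form a set of Hausdorff dimension at least $1/3$.*

We deduce the classification first, and then prove the propositions in turn.

**Proof of Theorem 1.1, and completion of Theorem 1.2.** Proposition 7.1 shows that no unlisted network occurs.

Each $G\in\mathscr G$ occurs for $\mathcal K$ with endpoints in $[-a^2,a^2]\times[-a^3,a^3]$ with a probability that tends to one as $a\to\infty$. By scaling, this probability does not depend on $a$, so it equals one. Translating small boxes into the bulk and applying Lemma 4.1 proves part 1.

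Proposition 7.3 gives eleven of the thirteen graphs in part 2. Among these are $\mathsf N$, and a graph with degrees $(2,3)$ that meets the hypothesis of Proposition 7.4. That proposition supplies the remaining two.

Propositions 7.2 and 7.4 give part 3. They also show that the source times of $\mathsf O$-networks between wall points have dimension at least $1/3$. With time reversal, this is the lower bound in Theorem 1.2.

A geodesic is determined by its first and last arms, by Proposition 4.3(a). The number of geodesics is thus at most the product of the endpoint degrees. This bound is attained when all source arms merge before any split. ∎

### 7.1 Restrictions on a network

**Proof of Proposition 7.1.** There are at most three germs at a bulk endpoint and at most two at a wall endpoint. By Proposition 4.3(a), a geodesic is determined by its germs at the two ends, and the interior times at which two geodesics agree form an interval. So the network is a finite planar graph.

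A cycle in the interior would enclose a face. A face is a lens between two geodesics, and the ends of this lens would be at interior times, contrary to Proposition 4.3(a).

By Theorem 1.2(2), no interior vertex lies on the wall. At an interior vertex in the bulk, every concatenation of an incoming edge with an outgoing edge is a geodesic. Lemmas 4.1 and 3.1 show that its degree is three. ∎

### 7.2 Moving the endpoints

Consider a network from $p$ to $q$ with degrees $(k,\ell)$. Choose two rational interior times between which all interior vertices lie. Let $a_1,\dots,a_k$ and $b_1,\dots,b_\ell$ be the points of the network at the earlier and the later time, listed from left to right. Let $E$ be the set of $(i,j)$ such that some geodesic from $p$ to $q$ visits $a_i$ and $b_j$. Define
$$f_i(p')=\mathcal L(p';a_i)-\mathcal L(p;a_i),\qquad g_j(q')=\mathcal L(b_j;q')-\mathcal L(b_j;q).$$

**Lemma 7.5.** *For $(p';q')$ near $(p;q)$, the geodesics from $p'$ to $q'$ are exactly the concatenations of geodesics $p'\to a_i\to b_j\to q'$ for which $(i,j)$ maximizes $f_i(p')+g_j(q')$ over $E$.*

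**Proof.** By compactness and Proposition 4.3(b), each such geodesic visits $a_i$ and $b_j$ for some $(i,j)\in E$. The best path that does so has weight $\mathcal L(p;q)+f_i(p')+g_j(q')$. ∎

**Lemma 7.6.** *Let $p=(0,s)$ and $k=2$. Then $F(s')=f_1(0,s')-f_2(0,s')$ is non-decreasing. If $(1,j),(2,j)\in E$ for some $j$, then $F$ vanishes only at $s$.*

**Proof.** For $s'<s''$, a geodesic from $(0,s')$ to $a_1$ must meet one from $(0,s'')$ to $a_2$. So (3) gives monotonicity.

If $F$ had a second zero, it would vanish at rational times $s'$ arbitrarily near $s$. By Lemma 7.5, there would be geodesics from $(0,s')$ to $q$ through $a_1$ and through $a_2$ that meet at $b_j$. They would share their initial germ, since $s'$ is not a star time. This contradicts Proposition 4.3(a). ∎

### 7.3 Sliding along the wall

**Proof of Proposition 7.2.** Fix rationals $s_0<t_0$. The geodesic $\gamma$ from $(0,s_0)$ to $(0,t_0)$ is unique, which gives $\mathsf I$.

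Choose $r$ with $\gamma(r)>0$. For $s<r<t$, let $Z(s,t)$ be the set of positions at time $r$ of the geodesics from $(0,s)$ to $(0,t)$. By compactness and Proposition 4.3(b),
$$Z(s',t')\subseteq Z(s,t)\qquad\text{for }(s',t')\text{ near }(s,t).\tag{6}$$
By uniform Hölder continuity, $\max Z(s,t)\to0$ as $s\nearrow r$ or $t\searrow r$.

*The network $\mathsf P$.* If $Z(s,t_0)$ were a singleton for all $s\in[s_0,r)$, then (6) would make it constant, which is impossible. So for some $s\in(s_0,r)$ it has at least two elements. As $t_0$ is not a star time, this network is $\mathsf P$. Write $Z(s,t_0)=\{y_1,y_2\}$ with $y_1<y_2$.

*The networks $\mathsf P^*$ and $\mathsf 8$.* By Lemma 4.2, we may take $r$, and hence $s$, as close to $s_0$ as we wish. Likewise there are times $t$ close to $t_0$ with $(s_0,t)\in W(\mathsf P^*)$. All geodesics with endpoints close enough to those of $\gamma$ pass through its midpoint $w$. There are two geodesics from $(0,s)$ to $w$ and two from $w$ to $(0,t)$. The network from $(0,s)$ to $(0,t)$ thus has four geodesics, so it is $\mathsf 8$.

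*The network $\mathsf N$.* Let $t_1$ be the least $t\in(r,t_0]$ with $Z(s,t)\supseteq\{y_1,y_2\}$. It exists by (6) and the sentence that follows it. The network from $(0,s)$ to $(0,t_1)$ has source degree two.

It is not $\mathsf P$ or $\mathsf 8$. If it were, all of its geodesics would pass through one interior point later than $r$. So would all geodesics to nearby sinks, contrary to the minimality of $t_1$. In particular, $t_1<t_0$.

A geodesic from $(y_1,r)$ to $(0,t_0)$ must meet one from $(y_2,r)$ to $(0,t_1)$. Let $z$ be their first meeting point. Both $y_i$ are optimal for both sinks, so (3) is an equality and the switched paths are geodesics. If $z=(0,t_1)$, then two geodesics to $(0,t_0)$ merge on the wall, contrary to Theorem 1.2(2). So $z$ is earlier, and geodesics along the two source arms meet before reaching $(0,t_1)$. The network is therefore not $\mathsf O$, and it must be $\mathsf N$. ∎

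### 7.4 Shearing a network onto the wall

**Proof of Proposition 7.3.** Let $k\le2$ be the source degree of $G$. A *gate* at time $r$, with margin $\kappa>0$, consists of an interval $J=[c,d]$ of length greater than $2\kappa$, points $a_1,\dots,a_k$ at a common later time, and a still later point $q$, such that:

1. the geodesics from the $a_i$ to $q$ form a copy of $G$ once the $a_i$ are identified;
2. every geodesic from $J\times\{r\}$ to $q$ visits some $a_i$;
3. from each point of $[c,c+\kappa]\times\{r\}$, some geodesic to $q$ visits $a_1$, and from each point of $[d-\kappa,d]\times\{r\}$, some geodesic to $q$ visits $a_k$.

*Gates exist for $\mathcal K$.* Take a $\mathcal K$-network of type $G$ from $p$ to $q$, with points $a_i$ as in Section 7.2. Let $r$ be a rational time just after that of $p$. Let $J$ be a short interval whose interior contains the positions of the arms at time $r$. Condition 2 follows from (K2). Condition 3 follows by taking minima and maxima with the geodesics of the network.

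By shift invariance and scaling, there is $c_0>0$ such that the following holds for every small $\tau$. With probability at least $c_0$, there is a gate at time $0$ with $J\subset[1,2]$ and $q\in[1,2]\times(0,\tau]$.

Fix $\tau$ so small that the conclusion of Lemma 4.1, with $\eta=T=1$, holds with probability at least $1-c_0/3$. Then fix $\kappa$ so small that, with probability at least $2c_0/3$, there is such a gate with margin $\kappa$ and with $q$ at time at least $\kappa$.

*Sheared gates exist for $\mathcal L$.* By shear invariance, for each $\theta\in\mathbb N$ there is, with probability at least $2c_0/3$, a gate at time $0$ with margin $\kappa$ and
$$J\subset[1,2],\qquad q=(y+\theta t,t),\qquad y\in[1,2],\qquad t\in[\kappa,\tau].$$
By Fatou's lemma, with probability at least $2c_0/3$ this happens for infinitely many $\theta$. So, with probability at least $c_0/3$, these are also gates for $\mathcal L$. For condition 1, note that the geodesics from $a_i$ to $q$ are terminal segments of geodesics from $J\times\{0\}$.

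*Attaching the source.* For $u\in[c+\kappa/2,d-\kappa/2]$, let $p_u=(0,-u/\theta)$. The line from $p_u$ to $q$ crosses time zero at
$$u\,\frac{y+\theta t}{u+\theta t}=u+O(1/\theta).$$
Apply (2) with $\delta=1/4$, noting that the denominator there is at most $2/\theta$. For large $\theta$, every geodesic from every $p_u$ to $q$ crosses time zero within $\kappa/2$ of $u$.

Let $U_i$ be the set of $u$ for which some geodesic from $p_u$ to $q$ visits $a_i$. These sets are closed. They cover the range of $u$ by condition 2, and are non-empty by condition 3.

If $k=1$, take $u$ rational. Then $p_u$ has only one germ, so the geodesic from $p_u$ to $a_1$ is unique, and the network is $G$.

If $k=2$, take $u\in U_1\cap U_2$, which is non-empty by connectedness. As $G$ has connected interior, $a_1$ and $a_2$ are linked in the later part of the network without passing through $q$. There is no interior cycle, so geodesics from $p_u$ to $a_1$ and to $a_2$ meet only at $p_u$. Each is unique, since $p_u$ has at most two germs. Again the network is $G$.

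Thus $G$ occurs during $[-1,1]$ with positive probability. By independence of disjoint time intervals, it occurs almost surely. ∎

### 7.5 Deleting an edge

**Proof of Proposition 7.4.** We use the notation of Section 7.2. The leftmost and rightmost geodesics show that $(1,1),(2,\ell)\in E$. Hence $E$ is
$$\{(1,1),\dots,(1,\ell),(2,\ell)\}$$
or its mirror image. We treat this set; for the mirror image, list the arms from right to left. By Lemma 7.6, $f_2-f_1$ takes all small values of either sign at wall points near $p$.

Set $D=g_1-g_\ell$. We construct a set $\Sigma$ of sinks, close enough to $q$ for Lemma 7.5 to apply, such that:

- $g_1=g_{\ell-1}$ on $\Sigma$;
- $D$ takes all small positive values on $\Sigma$;
- no point of $\Sigma$ has an incoming $(\ell+1)$-star.

If $q$ is on the wall, then $\ell=2$. A wall segment around $q$ will do, by the time reversal of Lemma 7.6.

Suppose that $q$ is in the bulk. Let $q'\ne q$ lie on the $j$th sink arm, after $b_j$. Then
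$$g_j(q')=-\mathcal L(q';q)>g_i(q')\qquad\text{for }i\ne j,\tag{7}$$
because no geodesic from $b_i$ to $q$ visits $q'$.

If $\ell=2$, let $\Sigma$ be the horizontal segment between the two sink arms at a rational time just before that of $q$. By (7), $D$ takes both signs on it.

If $\ell=3$, let $\Sigma$ consist of the points between the first two sink arms, during a short closed time interval that ends at $q$, at which $g_1=g_2$. By (3), each $g_{j+1}-g_j$ is non-decreasing in space. With (7), this shows that every horizontal slice of $\Sigma$ is a non-empty interval. As $\Sigma$ is compact, it is connected. The same facts give $g_3<g_2$ on $\Sigma\setminus\{q\}$. So $D$ is positive there, while $D(q)=0$.

Now let $\delta>0$ be small. Choose a wall point $p'$ with $f_2(p')-f_1(p')=\delta$, and $q'\in\Sigma$ with $D(q')=\delta$. By Lemma 7.5, the geodesics from $p'$ to $q'$ use exactly the pairs in $E\setminus\{(1,\ell)\}$.

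Exclude countably many $\delta$ by means of Lemma 4.4 and its time reversal. Geodesics from $p'$ to $a_1$ and to $a_2$ then meet only at $p'$. Geodesics to $q'$ from $b_\ell$ and from any other $b_j$ meet only at $q'$. When $\ell=3$, so do those from $b_1$ and $b_2$, by Proposition 4.3(a), since both points are reached from $a_1$. All of these geodesics are unique, because $p'$ has at most two germs and $q'$ has at most $\ell$. The network from $p'$ to $q'$ thus has degrees $(2,\ell)$ and disconnected interior.

The function $f_2-f_1$ maps the set of these sources onto a set of positive measure. It is Hölder of every order below $1/3$, so the sources have dimension at least $1/3$. ∎

### 7.6 Proof of Theorem 1.3

If neither $s$ nor $t$ is a star time, then $(s,t)\in W(\mathsf I)$. So $W(\mathsf I)$ has full measure.

Suppose that $(s,t)$ lies in $W(\mathsf P)$, $W(\mathsf N)$ or $W(\mathsf 8)$. By Lemma 7.6, for some $j$, the time $s$ is the only solution $s'$ of
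$$\mathcal L(0,s';a_1)+\mathcal L(a_1;b_j)=\mathcal L(0,s';a_2)+\mathcal L(a_2;b_j).$$
The points $a_1,a_2,b_j$ lie on rational geodesics at rational times. So $s$ belongs to a countable set. By time reversal, the same is true of $t$ for $\mathsf P^*$, $\mathsf N$ and $\mathsf 8$.

Thus $W(\mathsf N)$ and $W(\mathsf 8)$ are countable, and they are infinite by Proposition 7.2. Also, $W(\mathsf P)$ has dimension at most one. If $(s,t)\in W(\mathsf P)$, then Lemma 7.5 shows that $(s,t')\in W(\mathsf P)$ for every $t'$ near $t$ that is not a star time. So the dimension equals one, and likewise for $\mathsf P^*$.

Proposition 7.4 gives $\dim W(\mathsf O)\ge1/3$. For the upper bound, it suffices to work near a given point of $W(\mathsf O)$. By Lemma 7.5, nearby points $(s',t')$ of $W(\mathsf O)$ satisfy
$$(f_1-f_2)(0,s')=(g_2-g_1)(0,t').$$
Both sides are non-decreasing, by Lemma 7.6 and its time reversal. If two solutions were incomparable in the product order, then the whole rectangle that they span would consist of solutions. A rational pair would then be joined by two geodesics. So the solutions form a chain.

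A chain meets at most $N+N'$ squares in the product of $N$ grid intervals with $N'$ grid intervals. Both coordinates of a point in $W(\mathsf O)$ are star times, so (5) gives $\dim W(\mathsf O)\le1-\beta$. Letting $\beta\nearrow2/3$ completes the proof. ∎

## Appendix A. Vertices in full space: deriving Lemma 3.1

By time reversal, it suffices to exclude $(m,n)=(2,2)$ and $(3,1)$ at a point $z$. In each case, we find a network in which $z$ has degree at least four, contrary to (K3).

*The case $(2,2)$.* Join the incoming arms by a horizontal segment $I$, and the outgoing arms by a horizontal segment $I'$. Taking minima and maxima shows that every point of $I$ is joined to every point of $I'$ by a geodesic through $z$.

Consider the points of $I$ that have a geodesic to $z$ with the germ of the left arm, and those that have one with another germ. These two sets are non-empty and cover $I$. They are closed by compactness and (K2). So some point of $I$ has geodesics with two germs at $z$. The same holds for $I'$, and the network between the two points has the required vertex.

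*The case $(3,1)$.* Suppose that this case has positive probability. By shift invariance, it does so with time $0$ interior to the three incoming arms. Let $c$ be an interior point of the outgoing arm. Number the incoming germs from left to right.

Let $U_i$ be the set of points earlier than $z$ that have a geodesic to $c$ passing through $z$ with the $i$th germ. By (K2), each $U_i$ is relatively closed, and there are disjoint compact intervals $J_1<J_3$ of positive length with $J_i\times\{0\}\subset U_i$. Let $J_2$ be the closed gap between them.

The existence of such data depends only on $\mathcal K$ after time $0$. We condition on this, fix the data, and put $g=\mathcal K(\cdot,0;c)$, which decays parabolically. By the description in (K4), the following has positive conditional probability:

- $W_-+g$ is maximized only in $J_1$, and its maximum on $J_3$ exceeds that on $J_2$;
- $W_++g$ is maximized only in $J_3$.

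Indeed, let $B+g$ have tall peaks in $J_1$ and $J_3$, the first higher by about one. Let $S$ rise by about two across $J_2$ and be nearly constant on the rest of a large interval.

Take $T$ large, and consider the maximizers of $\mathcal K(u,-T;\cdot,0)+g$ for $u\in[-T,T]$. By (K4), they lie in $J_1$ when $u=-T$, and in $J_3$ when $u=T$. For intermediate $u$, they lie in $J_1\cup J_2\cup J_3$. By (3), the maximum on $J_3$ continues to exceed that on $J_2$ as $u$ increases from $-T$. So, by connectedness, some $u$ has maximizers in both $J_1$ and $J_3$. Thus $p_0=(u,-T)\in U_1\cap U_3$.

The two corresponding geodesics from $p_0$ to $z$ bound a closed lens. Every point of the lens has a geodesic to $c$ through $z$. There are no $4$-stars, so the $U_i$ cover the lens, apart from $z$. Let $p$ be an earliest point of $U_2$ in the lens.

If $p=p_0$, set $p^*=p_0$. Otherwise, each earlier horizontal slice of the lens is covered by $U_1$ and $U_3$ and meets both. It thus contains a point of $U_1\cap U_3$. Taking a limit gives $p^*\in U_1\cap U_3$ at the time of $p$. One of the two geodesics from $p^*$ meets the geodesic from $p$ with the second germ before reaching $z$, so $p^*\in U_2$ as well.

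In either case, $z$ has in-degree three in the network from $p^*$ to $c$. ∎

## Appendix B. The horizon is stationary: deriving Proposition 3.2

The method is to permute the parameters of an inhomogeneous lattice model, as in [BC] and [DZ].

Put $\chi=2^{-4/3}n^{-1/3}$. Let *line* $l$ be column $l$ of the lattice half-space followed by row $l$. Give it parameter $\zeta_l=\chi\nu_l$ for $1\le l\le2k$, and $\zeta_l=1/2$ for $l>2k$. The site $(i,j)$ with $i>j$ has rate $\zeta_i+\zeta_j$, and $(i,i)$ has rate $\zeta_i+\alpha-1/2$.

The $m$th *origin* is the site where the lines with parameters $\pm\chi\lambda_m$ cross. It has weight zero. Only sites reachable from an origin matter, and those that are not origins have positive rates. Let $X_m$ denote last passage time from the $m$th origin. Rows beyond the $2k$th belong to the homogeneous model.

**Claim.** The increments of $\big(X_m(2k+1+\cdot,\,2k+1)\big)_m$ have the same joint law as those of $\big(X_m(2k+\cdot,\,2k)\big)_m$.

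To prove this, we move line $2k+1$ to the first position by adjacent swaps. At each swap, line $l$ has some parameter $\zeta$ and contains one origin, say the $m$th, while line $l+1$ has parameter $1/2$.

The two lines form a ladder. A rung has weights $x,y$ with rates $\zeta+\zeta'$ and $1/2+\zeta'$, for some $\zeta'$. At the diagonal, the rung consists of the two diagonal sites, which have a site of weight $w$ between them. In the $(\max,+)$ algebra, the transfer matrices of an ordinary rung and of the diagonal rung are
$$\mathsf T(x,y)=\begin{pmatrix}x&x+y\\-\infty&y\end{pmatrix}\qquad\text{and}\qquad\mathsf T(x,y)=w+\begin{pmatrix}x&x+y\\0&y\end{pmatrix}.$$

Let $J$ be the weight of the site that shares a rung with the origin. Its rate is $1/2-\zeta$. Update the later rungs in order, carrying $J'$ forward, by
$$(J,x,y)\mapsto(x',y',J')=\big(x\wedge J,\ y+(x-J)^+,\ y+(J-x)^+\big).$$
By the Burke property of exponential variables, the outputs are independent, with the rates of $y$, $x$ and $J$. So the two parameters are exchanged. For either kind of rung, direct multiplication gives
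$$\mathsf R(J)\,\mathsf T(x,y)=\mathsf T(x',y')\,\mathsf R(J'),\qquad\text{where }\ \mathsf R(J)=\begin{pmatrix}0&-\infty\\-J&0\end{pmatrix}.$$

A path from another origin enters the ladder on line $l$, beyond the origin's rung, and leaves it from line $l+1$. The best such passage is the $(1,2)$ entry of a product of transfer matrices. Multiplication by $\mathsf R$ on either side preserves this entry, so these passage times are unchanged.

For the $m$th origin, the passage time to an exit is $J+(\mathsf R(J)\Pi)_{22}$, where $\Pi$ is the product of the intervening matrices. This equals $J+\Pi'_{22}$, where $\Pi'$ is the updated product. So moving this origin to line $l+1$ subtracts the constant $J$ from all of its passage times.

After $2k$ swaps, the moved line is unreachable. Deleting it restores the original model, and the claim follows.

By iteration, the increments are stationary from row to row. Under the scaling of Section 1.4, Donsker's theorem shows that the profiles on row $2k$ converge to $(h_1,\dots,h_k)$. The convergence of $\mathcal L_n$ then gives the proposition, provided that the maximizing starting points are tight.

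Suppose that a maximizer for $(y,t)$ exceeds $M$. By (3), the increment of the evolved profile over $[y,y+1]$ is then at least that of $\mathcal L_n(M,0;\cdot,t)$. The first increment is tight, by stationarity. The second tends to infinity in probability as $n\to\infty$ and then $M\to\infty$, by (L2). This gives the required tightness. ∎
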